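\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}

\title[Optimal bounds for the maximal compact]{Optimal bounds in the Manin-Mumford theorem for the maximal compact subgroup of a vectorial extension of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\im}{Im}

\subjclass[2020]{Primary: 14L10, 14K12 Secondary: 14P15, 11G10}
\begin{document}

\begin{abstract}
Embed the universal vectorial extension of a complex abelian variety $A$ of dimension $g$ in projective space in the standard way, with degree $\Delta$. We show that a linear section of dimension at most $g$ meets the maximal compact subgroup inside at most $c_g\Delta^2$ translates of proper universal subextensions. For every $A$ with $g\ge2$ the exponent $2$ is best possible, so the linear bound suggested by B\'ezout's theorem is false. For products of elliptic curves and varieties defined in degree $\delta$, we lower the exponent of $\delta$ in a theorem of Jones and Schmidt to $4g$, and show that it cannot be less than $4g-2$. For a very general anti-affine vectorial extension $G$ that is not universal, the exact exponent of $\delta$ is $2\dim G$.
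\end{abstract}
\maketitle

\section{Introduction}

By theorems of Raynaud \cite{Raynaud} and Hindry \cite{Hindry}, the torsion points on a subvariety of a commutative complex algebraic group lie on finitely many translates of algebraic subgroups contained in that subvariety. In the usual topology the torsion points are dense in the maximal compact subgroup. Corvaja, Masser and Zannier \cite{CMZ} proved that a curve in the universal vectorial extension of an elliptic curve meets even this larger group in a finite set. Jones and Schmidt \cite{JS} extended this to products of elliptic curves, with effective and uniform bounds. Here we allow any abelian variety, and we determine how large the intersection can be.

Throughout, $A$ is a complex abelian variety of dimension $g\geq 1$ and $\E(A)$ is its universal vectorial extension. Subvarieties are closed, possibly reducible, and identified with their complex points. Besides $\E(A)$ we consider its quotients
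\[
G=\E(A)/U
\]
by proper vector subgroups $U\subset\G_a^g$. These are the non-trivial anti-affine vectorial extensions of $A$ \cite{Brion}. We write $\pi:G\to A$ for the projection, $\G_a^l$ for its kernel, $n=g+l$ for the dimension of $G$, and $C$ for the maximal compact subgroup of $G$. For an abelian subvariety $B$ of $A$ we let $G_B$ be the image of $\E(B)$ in $G$.

We measure subvarieties by means of Serre's embeddings \cite{Serre}. The group $G$ is the complement of a divisor $D$ in a $\mathbb P^l$-bundle $\Gb$ over $A$. Let $M$ be any very ample line bundle on $A$. For integers $a,b\ge1$ the line bundle
\[
L_{a,b}=\mathcal O(aD)\otimes\pi^*M^{b}
\]
is very ample, and we call the embedding of $G$ it defines the \emph{standard embedding of type $(a,b)$}. Its degree is
\begin{align}\label{degree}
\Delta=\frac{n!}{l!}\,a^lb^g\,h^0(A,M).
\end{align}
A \emph{linear section} is the intersection of $G$ with a linear subspace, of any dimension and in any position. A variety defined by forms of degree $\delta$ is a linear section for the type $(\delta a,\delta b)$, which has degree $\delta^n\Delta$. So every subvariety is a linear section for a suitable type. Put
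\[
c_g=2^{2g^2+11g}g^{2g}.
\]
Our main result consists of the following two theorems.

\begin{thm}\label{upper}
Let $V\subset\E(A)$ be a linear section of dimension at most $g$ in a standard embedding of degree $\Delta$. Then
\begin{align}\label{cover}
V\cap C\subset\bigcup_{i=1}^N(t_i+\E(B_i))
\end{align}
for some $t_i\in C$ and proper abelian subvarieties $B_i$ of $A$, with $N\le c_g\Delta^2$.
\end{thm}

\begin{thm}\label{lower}
Suppose that $g\ge2$, and take a standard embedding of $\E(A)$ of type $(a,b)$ and degree $\Delta$, with $b\ge2$. There is a smooth irreducible linear section $V$ of dimension $g$ such that $V\cap C$ is finite and every covering \eqref{cover} has
\[
N\ge\left(\frac{\Delta}{2^g(2g)!\,a}\right)^2.
\]
\end{thm}

Taking $a=1$ and letting $b$ grow, we see that for every single $A$ with $g\geq2$ the bound in Theorem \ref{upper} is attained up to a factor depending only on $g$.

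There were good reasons to expect a bound linear in $\Delta$. The complete intersections of $g$ hyperplanes depend on only $O_g(\Delta)$ parameters, and their signed intersection number with $C$ is $O_g(\Delta)$. In $\G_m^{2g}$, which is analytically isomorphic to $\E(A)$, B\'ezout's theorem allows $g$ equations of degree $\delta$ only $O_g(\delta^{2g})$ simple solutions in the compact torus. Moreover, for the related equations $P(z,\overline z)=0$ in one complex variable there are bounds linear in $\deg_zP$, due to Khavinson and Neumann \cite{KN} and to Lundberg, Rosen and Zhang \cite{LRZ}. Theorem \ref{lower} shows that this expectation fails as soon as $g\ge2$.

To compare with \cite{JS}, let $A=E_1\times\cdots\times E_g$ be a product of elliptic curves. There each $\E(E_k)$ is realized as the complement of a line in a surface
\begin{align}\label{model}
X_0X_2^2=4X_1^3-g_2X_0^2X_1-g_3X_0^3,\qquad X_0X_4-X_2X_3=2X_1^2
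\end{align}
in $\mathbb P^4$. A variety $V$ is \emph{defined in degree $\delta$} if its closure in $(\mathbb P^4)^g$ is the zero set of forms of multidegree at most $(\delta,\dots,\delta)$. Jones and Schmidt obtain \eqref{cover} with $N$ bounded by a polynomial in $\delta$ whose degree has the shape $(cg)^{c'g}$. For the isolated points of $V\cap C$ their bound is $2^{42g^2+126g}g^{30g}\max\{3,\delta\}^{21g}$.

\begin{thm}\label{elliptic}
Let $A$ be a product of $g$ elliptic curves.
\begin{enumerate}
\item[(i)] If $V\subset\E(A)$ has dimension at most $g$ and is defined in degree $\delta\geq1$, then \eqref{cover} holds with
\[
N\le2^{2g^2+17g}g^{6g}\,\delta^{4g}.
\]
The number of connected components of $V\cap C$ satisfies the same bound.
\item[(ii)] If $g\ge2$ and $\delta\ge3$, there is a smooth irreducible $V$ of dimension $g$, defined in degree $\delta$, such that $V\cap C$ is finite and every covering \eqref{cover} has
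\[
N\ge\binom{\delta+2g-2}{2g-1}^2\ge\frac{\delta^{4g-2}}{(2g-1)!^2}.
\]
\end{enumerate}
\end{thm}

Theorem \ref{upper} is a special case of a statement about all the groups $G$, in which there is no condition on the dimension of $V$.

\begin{thm}\label{general}
Let $V\subset G$ be a linear section in a standard embedding of degree $\Delta$.
\begin{enumerate}
\item[(i)] The sum of the Betti numbers of $V\cap C$ with coefficients in $\Z/2\Z$ is at most $c_g\Delta^2$.
\item[(ii)] The Zariski closure of $V\cap C$ has at most $c_g\Delta^2$ irreducible components. Each component $W$ is a point, or lies in a translate $t+G_B$ with $t\in C$ and $\dim W>\dim G_B-\dim B$.
\item[(iii)] If $\dim V\le l$, then $V\cap C$ is covered by at most $c_g\Delta^2$ translates $t+G_B$ with $t\in C$ and $B\ne A$.
\end{enumerate}
\end{thm}

For most $G$ we can match this bound for all types $(a,b)$ with $b\geq2$. Consider the condition
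\begin{equation}\tag{$*$}\label{star}
U\not\subset\E(B)\quad\text{for every abelian subvariety }B\ne A.
\end{equation}
It forces $U\ne0$. It holds for every $U\neq0$ when $A$ is simple, and for very general $U\ne0$ when $A$ is arbitrary.

\begin{thm}\label{generallower}
Take a standard embedding of $G$ of type $(a,b)$ and degree $\Delta$, with $b\ge2$. Suppose that $G$ satisfies \eqref{star}. Then there is a smooth irreducible linear section $V$ of dimension $l$ such that $V\cap C$ is finite and cannot be covered by fewer than
\[
\left(\frac{\Delta}{2^gn!}\right)^2
\]
translates of groups $G_B$ with $B\ne A$. If instead of \eqref{star} we assume that $l\ge2$, the same holds with $\Delta/a$ in place of $\Delta$.
\end{thm}

So in a fixed embedding of a group satisfying \eqref{star}, the exact exponent of the degree $\delta$ of the equations is $2\dim G$. In a fixed embedding of $\E(A)$ itself we do not determine the exact exponent of $\delta$. We show only that it lies between $4g-2$ and $4g$ when $g\ge2$. We make no claim of optimality for $g=1$.

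The upper bounds combine Khovanskii's version of Rolle's theorem \cite{Kh} with Morse theory in the manner of Milnor \cite{Milnor}. We apply these on $G$ itself, where $C$ is cut out by functions with invariant differentials, so no pfaffian description of abelian functions is needed. Fundamental classes modulo $2$ take the place of the stratification used in \cite{JS}. For the lower bounds, observe that under \eqref{star} the group $C$ contains a Zariski dense holomorphic curve. Along this curve we prescribe jets whose order is comparable to $\Delta$, and so imitate Wilmshurst's harmonic polynomial \cite{Wil} of degree $m$ with $m^2$ zeros. Jets are also used in \cite{Sharp} to test the sharpness of Khovanskii's bounds.

The article is organized as follows. Section \ref{extensions} collects facts about the groups and their embeddings. In Section \ref{transcendence} we study analytic submanifolds of $C$, and in Section \ref{zeros} we bound the topology of $V\cap C$. Theorems \ref{upper} and \ref{general} are proved in Section \ref{proof}, and Theorems \ref{lower} and \ref{generallower} in Section \ref{optimality}. Section \ref{products} deals with products of elliptic curves.

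\section{Vectorial extensions and their embeddings}\label{extensions}

Write $A=\Lambda_\R/\Lambda$, where $\Lambda=H_1(A,\Z)$, and let $J$ be the complex structure on $\Lambda_\R$. The Lie algebra of $\E(A)$ is $\Lambda_\C$, and the exponential map has kernel $\Lambda$. The Lie algebra $\mathfrak u$ of $\G_a^g$ is the $(-i)$-eigenspace of $J$. This description is functorial in $A$; see \cite[\S10.1]{Deligne}. Call a subspace of $\Lambda_\R$ \emph{rational} if it is spanned by elements of $\Lambda$. Abelian subvarieties $B$ correspond to rational $J$-stable subspaces $\mathfrak b$, and $\Lie\E(B)=\mathfrak b_\C$. There are only countably many of them.

Regular functions on $G$ are constant \cite{Brion}. It follows that
\begin{align}\label{antiaffine}
\text{an algebraic subgroup $H\subset G$ with $\pi(H)=A$ is equal to $G$,}
\end{align}
because $G/H$ is then a quotient of $\G_a^l$, and so is affine.

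The group $C$ is the image of $\Lambda_\R$ in $G$. Hence $\pi:C\to A$ is an isomorphism of real Lie groups, and $\Lie C$ spans $\Lie G$ over $\C$. In particular $C$ is Zariski dense in $G$. As a real Lie group $G=C\times\G_a^l$. The second projection gives homomorphisms $u_1,\dots,u_{2l}:G\to\R$, with independent differentials, such that
\begin{align}\label{u}
C=\{u_1=\dots=u_{2l}=0\}.
\end{align}

We write $X^h$ for the complex conjugate of a variety $X$, and $p\mapsto p^h$ for the antiholomorphic bijection $X\to X^h$. The variety $A^h$ is the torus $\Lambda_\R/\Lambda$ with complex structure $-J$. We have $\E(A)^h=\E(A^h)$, and
\begin{align}\label{conj}
\exp_{\E(A)}(x)^h=\exp_{\E(A^h)}(x)\qquad\text{for }x\in\Lambda_\R,
\end{align}
since both sides lie in the maximal compact subgroup and have the same image in $A^h$.

The compactification $\Gb$ is the bundle associated with the torsor $G\to A$ and the action of $\G_a^l$ on $\mathbb P^l$ by translations. So $G$ acts on $\Gb$, and invariant vector fields on $G$ extend to $\Gb$. A section of $L_{a,b}$ is the same as a regular section of $\pi^*M^b$ over $G$ that is a polynomial of degree at most $a$ on each fibre of $\pi$.

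Filtering by this degree shows that $\pi_*L_{a,b}$ is a successive extension of $\binom{a+l}{l}$ copies of $M^b$. Since $H^1(A,M^b)=0$, we get
\begin{align}\label{h0}
h^0(\Gb,L_{a,b})=\binom{a+l}{l}b^g\,h^0(A,M).
\end{align}
If $\mathcal I$ is the ideal of a subscheme of $A$ of length $2$, then $H^1(A,\mathcal I\otimes M^b)=0$, and hence $H^1(A,\mathcal I\otimes\pi_*L_{a,b})=0$. As $L_{a,b}$ is relatively very ample, it is therefore very ample. Applying \eqref{h0} to the powers of $L_{a,b}$ gives \eqref{degree}.

\section{Transcendence degree}\label{transcendence}

As in \cite{JS}, we apply the Ax-Schanuel theorem to a point of $C$ together with its complex conjugate. A symmetry argument replaces the calculations with endomorphisms made there. For a related result on pairs of simple non-isogenous abelian varieties, see \cite[\S6]{PT2}.

Transcendence degrees are taken over $\C$. For an analytic map $y$ from a ball to a variety, $\trdeg(y)$ is the dimension of the Zariski closure of the image. We use the following theorem of Ax \cite{Ax}; see \cite[Proposition 1.b]{Bertrand} and \cite[Theorem 2.2]{PT}.

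\begin{thm}\label{ax}
Let $H$ be the universal vectorial extension of an abelian variety, let $x$ be a holomorphic map of generic rank $d$ from a ball to $\Lie H$, and let $y=\exp_H(x)$. If the image of $y$ lies in no translate of a proper algebraic subgroup of $H$, then $\trdeg(x,y)\ge\dim H+d$.
\end{thm}

By complexification this also holds for real-analytic maps into the Lie algebra of the maximal compact subgroup of $H$.

Let $\Omega$ be a real ball about $0$, and let $x:\Omega\to\Lambda_\R$ be real-analytic of generic rank $d$, with $x(0)=0$. Put $y=\exp_{\E(A)}(x)$. Let $K$ be the smallest rational subspace of $\Lambda_\R\oplus\Lambda_\R$ that is stable under $(J,-J)$ and contains the image of $(x,x)$.

\begin{lem}\label{swap}
There is a subspace $S\subset\Lambda_\R$ containing $x(\Omega)$ such that $S$ and $JS$ are rational and
\[
K=\{(s+s',s-s'):s\in S,\ s'\in JS\}.
\]
Moreover $\trdeg(y,y^h)\ge\dim S+d$.
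\end{lem}

\begin{proof}
The involution exchanging the two summands is rational, fixes $(x,x)$, and anticommutes with $(J,-J)$. By minimality it preserves $K$. So $K$ is the sum of its two eigenspaces $\{(s,s):s\in S\}$ and $\{(s',-s'):s'\in S'\}$, where $S$ and $S'$ are rational and $x(\Omega)\subset S$. These eigenspaces are exchanged by $(J,-J)$, so $S'=JS$.

The space $K$ defines an abelian subvariety of $A\times A^h$. Its universal vectorial extension $H\subset\E(A)\times\E(A^h)$ has Lie algebra $K_\C$, of dimension $2\dim S$. By \eqref{conj} we have $(y,y^h)=\exp_H(x,x)$. The image of this map is connected and contains the origin. By \eqref{antiaffine} and the minimality of $K$, it lies in no translate of a proper algebraic subgroup of $H$. Theorem \ref{ax} now gives
\[
\trdeg(x,y,y^h)\ge2\dim S+d,
\]
and we conclude because $\trdeg(x)\le\dim S$.
\end{proof}

\begin{prop}\label{structure}
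Let $Y\subset C$ be an analytically embedded real ball of dimension $d\geq1$, with centre $t$. Let $B$ be the smallest abelian subvariety containing $\pi(Y-t)$. Then the Zariski closure $W$ of $Y$ is irreducible, lies in $t+G_B$, and satisfies
\[
\dim W\ge\dim G_B-\dim B+\frac d2.
\]
\end{prop}

\begin{proof}
Irreducibility follows from analytic continuation. We may take $t=0$. The maximal compact subgroup of $G_B$ is $C\cap\pi^{-1}(B)$, so $W\subset G_B$, and we may assume that $B=A$. The ball $Y$ lifts to the maximal compact subgroup of $\E(A)$, and the Zariski closure of the lift has dimension at most $\dim W+2g-\dim G$. So it is enough to prove that $2\dim W\ge2g+d$ when $G=\E(A)$.

Parametrize $Y$ as $y=\exp_{\E(A)}(x)$, and take $K$ and $S$ as above. The space $S+JS$ is rational, is $J$-stable and contains $x(\Omega)$, so it is $\Lambda_\R$. The space $S_0=S\cap JS$ is also rational and $J$-stable. It defines an abelian subvariety $A_0$, of dimension $g_0$ say. Then $\dim S=g+g_0$, and Lemma \ref{swap} gives
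\begin{align}\label{first}
\trdeg(y,y^h)\ge g+g_0+d.
\end{align}

Let $A_1=A/A_0$, and let $x_1$ and $y_1$ be the images of $x$ and $y$ in $\Lambda_\R/S_0$ and $\E(A_1)$. By minimality, the space $K_1$ attached to $x_1$ is the image of $K$. So the corresponding space $S_1$ is $S/S_0$, and $\Lambda_\R/S_0=S_1\oplus JS_1$. Hence both projections $K_1\to\Lambda_\R/S_0$ are isomorphisms. Thus $(y_1,y_1^h)$ takes values in an algebraic subgroup of $\E(A_1)\times\E(A_1^h)$ that is finite over both factors. In other words, each of $y_1$ and $y_1^h$ is algebraic over the other. Lemma \ref{swap} for $x_1$ gives
\[
\trdeg(y_1)=\trdeg(y_1,y_1^h)\ge\dim S_1=g-g_0.
\]
Since $y_1$ is algebraic over $y^h$ and is a rational function of $y$,
\[
\trdeg(y,y^h)\le\trdeg(y^h)+\trdeg(y)-\trdeg(y_1)\le2\dim W-(g-g_0).
\]
Together with \eqref{first} this proves the proposition.
\end{proof}

\section{Zero estimates}\label{zeros}

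Fix $L=L_{a,b}$, of degree $\Delta$. The map $p\mapsto(p,p^h)$ identifies $\Gb$ with a totally real submanifold, of real dimension $2n$, of the $2n$-dimensional variety $X=\Gb\times\Gb^h$. The line bundle $\mathcal L=L\boxtimes L^h$ on $X$ is very ample, of degree
\[
\Theta=\binom{2n}{n}\Delta^2.
\]
Choose a basis $(s_i)$ of $H^0(\Gb,L)$ and put $\rho=\sum s_i\overline{s_i}$. This is a section of $\mathcal L$ with no zeros on $\Gb$. For $k\ge1$, let $R_k$ be the space of real-valued functions on $\Gb$ of the form $\sigma/\rho^k$ with $\sigma\in H^0(X,\mathcal L^k)$. It contains the constants, and $R_jR_k\subset R_{j+k}$. We need three further properties.

First, a real invariant vector field $\theta$ on $G$ is the restriction of a regular vector field on $X$. So $\theta(\sigma/\rho^k)$ is a rational function on $X$ whose polar divisor is at most $(k+1)\operatorname{div}\rho$. That is,
\begin{align}\label{derivative}
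\theta R_k\subset R_{k+1}.
\end{align}
Second, $R_1$ contains the real and imaginary parts of the functions $s_i\overline{s_j}/\rho$, and these embed $\Gb$ in a real vector space. Third, let $\tau=\sum s\overline s/\rho$, where $s$ runs over a basis of the subspace $H^0(A,M^b)$ of $H^0(\Gb,L)$. Then $\tau\in R_1$ is positive on $G$ and vanishes on $D$.

A solution of a square system of real equations is \emph{nondegenerate} if the Jacobian determinant does not vanish there. The next lemma is Khovanskii's argument \cite{Kh}, carried out on $G$.

\begin{lem}\label{rolle}
Let $0\le j\le2l$ and $r=2n-j$. Let $f_i\in R_{k_i}$ for $i=1,\dots,r$, let $\gamma_1,\dots,\gamma_j\in\R$, and put $\kappa=1+\sum_{i=1}^r(k_i+1)$. The system
\[
f_1=\dots=f_r=0,\qquad u_1=\gamma_1,\ \dots,\ u_j=\gamma_j
\]
has at most $2^{j(j-1)/2}\kappa^jk_1\cdots k_r\Theta$ nondegenerate solutions in $G$.
\end{lem}

\begin{proof}
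Suppose that $j=0$. The tangent space of $X$ at a point of $\Gb$ is the complexification of the real tangent space of $\Gb$. So a nondegenerate solution is a simple common zero on $X$ of the numerators of the $f_i$, and B\'ezout's theorem applies.

Now let $j\ge1$, and choose any finite set of $\nu$ nondegenerate solutions. They persist when we add small constants to the equations. By Sard's theorem we may therefore assume that the first $2n-1$ equations have independent differentials along their common zero set $\Gamma$. Then $\Gamma$ is a closed one-dimensional submanifold of $G$.

Let $Q$ be the Jacobian determinant of $(f_1,\dots,f_r,u_1,\dots,u_j)$ with respect to a basis of real invariant vector fields. The derivatives of the $u_i$ are constants, so $Q\in R_{\kappa-1}$ by \eqref{derivative}. Expansion along the last row shows that $Q|_\Gamma$ is the derivative of $u_j$ along a nowhere vanishing tangent field of $\Gamma$.

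Let $e$ be the number of non-compact components of $\Gamma$ that contain a chosen solution. Consecutive chosen solutions bound $\nu-e$ disjoint open arcs of $\Gamma$. At the two ends of such an arc $u_j$ has the same value and $Q\neq0$. So $Q$ takes both signs on the arc. Hence, if $\eta$ is a small regular value of $Q|_\Gamma$, replacing the last equation by $Q-\eta=0$ gives a system with at least $\nu-e$ nondegenerate solutions.

The closure in $\Gb$ of a non-compact component meets $D$, so $\tau$ takes all small positive values on that component. Hence, if $\eta'>0$ is a small regular value of $\tau|_\Gamma$, replacing the last equation by $\tau-\eta'=0$ gives a system with at least $e$ nondegenerate solutions.

For these two systems the parameter $\kappa$ becomes $2\kappa$ and $\kappa+2\le2\kappa$, respectively. By induction,
\[
\nu\le2^{(j-1)(j-2)/2}(2\kappa)^{j-1}k_1\cdots k_r\big((\kappa-1)+1\big)\Theta,
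\]
which is the required bound.
\end{proof}

From now on homology has coefficients in $\Z/2\Z$.

\begin{prop}\label{betti}
If $V\subset G$ is a linear section and $Z=V\cap C$, then $\dim H_*(Z)\le c_g\Delta^2$.
\end{prop}

\begin{proof}
Let $V$ be defined by sections $P_i$ of $L$. The function $f=\sum P_i\overline{P_i}/\rho\in R_1$ is nonnegative, and its zero set in $C$ is $Z$. The compact analytic set $Z$ is triangulable \cite{Loj}, so it is a retract of an open neighbourhood $T$ in $C$. Choose $\mu>0$ such that $f\ge3\mu$ on $C\setminus T$.

The functions in $R_1$ embed $C$. So by Sard's theorem there is $\tilde f\in R_1$ whose restriction to $C$ is a Morse function, with $|\tilde f-f|<\mu$ on $C$. Choose a regular value $\eta\in(\mu,2\mu)$ of this restriction and put $T'=\{p\in C:\tilde f(p)\le\eta\}$. Then $Z\subset T'\subset T$, so $H_*(Z)$ injects into $H_*(T')$. By the Morse inequalities, $\dim H_*(Z)$ is at most the number of critical points of $\tilde f|_C$.

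Let $\theta_1,\dots,\theta_{2g}$ be a basis of $\Lie C$. By \eqref{u} the critical points are the solutions of
\[
\theta_1\tilde f=\dots=\theta_{2g}\tilde f=0,\qquad u_1=\dots=u_{2l}=0.
\]
They are nondegenerate because $\tilde f|_C$ is a Morse function. We apply Lemma \ref{rolle} with $j=2l$, $k_i=2$ and $\kappa=6g+1$. Since $l\le g$, their number is at most
\begin{align*}
2^{l(2l-1)}(6g+1)^{2l}\,2^{2g}\binom{2n}{n}\Delta^2&\le2^{2g^2-g}(8g)^{2g}\,2^{2g}\,2^{4g}\Delta^2\\
&=c_g\Delta^2.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorems \ref{upper} and \ref{general}}\label{proof}

By an \emph{analytic subset} of $C$ we mean the zero set of a real-analytic function defined on all of $C$. The intersection of $C$ with a subvariety of $G$ is of this kind. We use two classical results.

By Whitney and Bruhat \cite{WB}, an analytic subset of the compact manifold $C$ is an irredundant finite union of irreducible analytic subsets, and a proper analytic subset of an irreducible one has smaller dimension.

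By Borel and Haefliger \cite[\S3]{BH}, a compact analytic set $Y$ of dimension $d$ has a fundamental class $[Y]\in H_d(Y)$. The image of this class in $H_d(Y,Y\setminus\{p\})$ is nonzero whenever $Y$ is an analytic manifold of dimension $d$ near $p$.

\begin{proof}[Proof of Theorem \ref{general}]
Part (i) is Proposition \ref{betti}. Let $Y_1,\dots,Y_q$ be the irreducible analytic components of $Z=V\cap C$, and put $d_i=\dim Y_i$. The other components meet $Y_i$ in a set of dimension less than $d_i$. So we can choose a point $p_i\in Y_i$ that lies on no other component, and that has a neighbourhood $Y_i^0$ in $Y_i$ which is an analytically embedded ball of dimension $d_i$.

Regard the classes $[Y_i]$ as elements of $H_*(Z)$. The image of $[Y_i]$ in $H_*(Z,Z\setminus\{p_j\})$ is zero for $j\ne i$, and is nonzero for $j=i$ by excision. So these classes are linearly independent, and $q\le c_g\Delta^2$ by (i).

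Let $W_i$ be the Zariski closure of $Y_i^0$. Then $W_i\cap Y_i$ is an analytic subset of $Y_i$ of dimension $d_i$, so $Y_i\subset W_i$. Hence the Zariski closure of $Z$ is $W_1\cup\dots\cup W_q$. If $d_i=0$ then $W_i$ is a point of $C$. Otherwise, by Proposition \ref{structure}, $W_i$ is irreducible and lies in a translate $t+G_B$ with $t\in C$ and $\dim W_i>\dim G_B-\dim B$. This proves (ii).

If $B=A$, the last inequality says that $\dim W_i>l$, which is impossible when $\dim V\le l$. As a point is a translate of $G_0$, part (iii) follows.
\end{proof}

Theorem \ref{upper} is the case $G=\E(A)$ of part (iii).

\section{Optimality and the proof of Theorems \ref{lower} and \ref{generallower}}\label{optimality}

We start with the holomorphic curve mentioned in the introduction.

\begin{lem}\label{leaf}
If $G$ satisfies \eqref{star}, there is $\xi\in\Lie G$ such that $\C\xi\subset\Lie C$ and $\exp(\C\xi)$ is Zariski dense in $G$.
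\end{lem}

\begin{proof}
A complex vector space is not a countable union of proper subspaces. So by \eqref{star} there is $v\in\Lie U$ that lies in no $\mathfrak b_\C$ with $B\ne A$. Let $\overline v$ be its conjugate in $\Lambda_\C$, and let $\xi$ be the image of $\overline v$ in $\Lie G=\Lambda_\C/\Lie U$. For $t\in\C$ the vector $t\xi$ is also the image of $t\overline v+\overline tv\in\Lambda_\R$, so it lies in $\Lie C$.

If $\pi(\exp(\C\xi))\subset B$, then $t\overline v+\overline tv\in\mathfrak b$ for all $t$. Then $v\in\mathfrak b_\C$, and so $B=A$. Density now follows from \eqref{antiaffine}.
\end{proof}

For the next two results, suppose that $G$ satisfies \eqref{star}, and fix such a $\xi$. Choose a complex subspace $\mathfrak h$ with $\Lie G=\C\xi\oplus\mathfrak h$, and a basis $\eta_1,\dots,\eta_{n-1}$ of $\mathfrak h$. We view elements of $\Lie G$ as derivations of $\C(G)$. A rational function killed by $\xi$ is invariant under a Zariski dense subgroup, so the field of constants of $\xi$ is $\C$.

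Let $m\ge1$. We call a finite-dimensional $\C$-subspace $\F\subset\C(G)$ \emph{$m$-large} if it contains $1$ and a transcendence basis of $\C(G)$, and there are a nonconstant $\varphi\in\C(G)$ and a subspace $\F_0\subset\F$ of dimension $m$ with $\varphi\F_0\subset\F$.

\begin{lem}\label{jets}
Let $\F$ be $m$-large. For all $p$ in a nonempty Zariski open subset of $G$, the functionals
\[
f\mapsto\xi^kf(p)\quad(0\le k\le m),\qquad f\mapsto\eta_jf(p)\quad(1\le j\le n-1)
\]
are linearly independent on $\F$.
\end{lem}

\begin{proof}
Apply these operators to a basis of $\F$. It is enough to show that the rows of the resulting matrix are independent over $\C(G)$. If they are not, then $\F$ is killed by an operator
\[
\mathcal D=\sum_{k=0}^m\alpha_k\xi^k+\sum_{j=1}^{n-1}\beta_j\eta_j
\]
whose coefficients lie in $\C(G)$ and are not all zero.

Suppose that $\alpha_k\ne0$ for some $k\ge2$, and take the largest such $k$. By the Leibniz rule, $f\mapsto\mathcal D(\varphi f)-\varphi\mathcal Df$ is a linear differential operator in $\xi$ alone. It has order $k-1$, with leading coefficient $k\alpha_k\,\xi\varphi\ne0$. Since the constants of $\xi$ are $\C$, its kernel in $\C(G)$ has dimension at most $k-1<m$. But this kernel contains $\F_0$, a contradiction.

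So $\mathcal D$ has order at most one. As $\alpha_0=\mathcal D1=0$, it is a derivation. It kills a transcendence basis, so it is zero. This contradicts the independence of $\xi,\eta_1,\dots,\eta_{n-1}$ over $\C(G)$.
\end{proof}

\begin{prop}\label{construction}
Let $\F$ be $m$-large, and let $O\subset G$ be a nonempty Zariski open set on which the elements of $\F$ are regular. There is $P\in\F^g$ such that the map $P:C\cap O\to\C^g$ has at least $m^2$ nondegenerate zeros.
\end{prop}

\begin{proof}
We first describe a model system. Put $\mathfrak e=\mathfrak h\cap\Lie C$, so that $\Lie C=\C\xi\oplus\mathfrak e$. The real space $\mathfrak e$ has dimension $2g-2$, and it spans the complex space $\mathfrak h$, of dimension $g+l-1$. Hence $\mathfrak e\cap i\mathfrak e$ has complex dimension $g-l-1$, and in suitable complex coordinates $x_1,\dots,x_{n-1}$ on $\mathfrak h$ we have
\[
\mathfrak e=\R^{2l}\times\C^{g-l-1}.
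\]
Recall that $l\ge1$. Define a $\C$-linear map $\lambda:\mathfrak h\to\C^g$ by
\[
\lambda(x)=(x_1,\ x_2,\ x_3+ix_4,\ \dots,\ x_{2l-1}+ix_{2l},\ x_{2l+1},\ \dots,\ x_{n-1}).
\]
It maps $\mathfrak e$ isomorphically onto $\R^2\times\C^{g-2}$.

Following Wilmshurst \cite{Wil}, we use two pencils of lines. Put $\omega=e^{\pi i/(4m)}$ and
\[
q_1(s)=s^m,\qquad q_2(s)=i(s-\omega)^m,\qquad q_3=\dots=q_g=0.
\]
The set $\im q_1=0$ consists of the $m$ lines through $0$ with angles $\pi k/m$. The set $\im q_2=0$ consists of the $m$ lines through $\omega$ with angles $\pi(k+\frac12)/m$. No line of one pencil is parallel to a line of the other, or passes through the centre of the other. So $\im q_1=\im q_2=0$ has exactly $m^2$ solutions, and they are nondegenerate. It follows that the holomorphic map
\[
\Phi:\C\times\mathfrak h\to\C^g,\qquad\Phi(s,x)=\lambda(x)-(q_1(s),\dots,q_g(s)),
\]
has $m^2$ nondegenerate zeros when restricted to $\C\times\mathfrak e$.

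We now approximate $\Phi$ by elements of $\F^g$. Since $C$ is Zariski dense, there is $p\in C\cap O$ at which Lemma \ref{jets} applies. So there are $F_0,\dots,F_m$ and $H_1,\dots,H_g$ in $\F$ such that, for small $t\in\C$ and $e\in\mathfrak h$,
\begin{align*}
F_k(p+\exp(t\xi+e))&=t^k+O(|t|^{m+1}+|t||e|+|e|^2),\\
H_j(p+\exp(t\xi+e))&=\lambda_j(e)+O(|t|^{m+1}+|t||e|+|e|^2).
\end{align*}
Write $q_j(s)=\sum_kq_{jk}s^k$. For real $\varepsilon>0$ put
\[
P_j^\varepsilon=\varepsilon^{-m}H_j-\sum_{k=0}^mq_{jk}\varepsilon^{-k}F_k,\qquad
\psi_\varepsilon(s,x)=p+\exp(\varepsilon s\xi+\varepsilon^mx).
\]
For bounded $(s,x)$, the error terms above at $t=\varepsilon s$ and $e=\varepsilon^mx$ are $O(\varepsilon^{m+1})$. Hence
\[
P^\varepsilon\circ\psi_\varepsilon=\Phi+O(\varepsilon)
\]
on compact subsets of $\C\times\mathfrak h$. By Cauchy's estimates the derivatives converge too.

Fix a ball in $\C\times\mathfrak e$ containing the $m^2$ zeros of $\Phi$. For small $\varepsilon$, the map $P^\varepsilon\circ\psi_\varepsilon$ has at least $m^2$ nondegenerate zeros in this ball, and $\psi_\varepsilon$ maps the ball diffeomorphically onto an open subset of $C\cap O$. So we can take $P=P^\varepsilon$.
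\end{proof}

To pass from points to translates we perturb the equations. Here $G$ need not satisfy \eqref{star}.

\begin{lem}\label{generic}
Let $\mathcal R$ be the space of linear forms for a locally closed embedding of $G$ in a projective space. Suppose that the restriction to $C$ of some element of $\mathcal R^g$ has at least $\nu$ nondegenerate zeros. Then there is $P\in\mathcal R^g$ whose zero set $V$ in $G$ has the following properties.
\begin{enumerate}
\item[(i)] $V$ is smooth and irreducible of dimension $l$, and is dense in the zero set of $P$ on the closure of $G$.
\item[(ii)] $V\cap C$ is finite.
\item[(iii)] $V\cap C$ contains $\nu$ points, no two of which lie in the same translate of a group $G_B$ with $B\ne A$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (i) holds for almost all $P$ by Bertini's theorems, since $l\ge1$. As $\mathcal R$ has no base points, Sard's theorem shows that for almost all $P$ every zero of $P|_C$ is nondegenerate. This gives (ii).

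For $P$ near the given element, the $\nu$ zeros continue to distinct points $p_1(P),\dots,p_\nu(P)$ of $C$. In local trivializations, the derivative of $p_i$ in the direction $\dot P\in\mathcal R^g$ is $-(d(P|_C)_{p_i})^{-1}\dot P(p_i)$. For $i\ne j$ the values $\dot P(p_i)$ and $\dot P(p_j)$ can be prescribed independently. So $P\mapsto\pi(p_i(P)-p_j(P))$ is a submersion to $A$. The union of the proper abelian subvarieties has measure zero in $A$, so its preimage has measure zero. Thus (iii) holds for almost all $P$ near the given element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generallower}]
Suppose first that $G$ satisfies \eqref{star}. Choose linearly independent $s_0,s_1\in H^0(A,M)$ and put
\[
\F=s_0^{-b}H^0(\Gb,L_{a,b}),\qquad\F_0=s_0^{1-b}H^0(\Gb,L_{a,b-1}),\qquad\varphi=s_1/s_0.
\]
Then $\F$ contains $1$, $\F_0$ and $\varphi\F_0$. It generates $\C(G)$, because $L_{a,b}$ is very ample. So by \eqref{h0} and \eqref{degree} it is $m$-large with
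\[
m=\binom{a+l}{l}(b-1)^gh^0(A,M)\ge\frac{a^l}{l!}\cdot\frac{b^g}{2^g}\,h^0(A,M)=\frac{\Delta}{2^gn!}.
\]
Proposition \ref{construction}, with $O=\{s_0\ne0\}$, gives $g$ sections of $L_{a,b}$ with $m^2$ nondegenerate common zeros on $C$. We conclude by Lemma \ref{generic}.

Now suppose only that $l\ge2$. For $B\ne A$ the space $\mathfrak u\cap\mathfrak b_\C$ has dimension $\dim B<g$. So we can choose $v\in\mathfrak u$ outside $\Lie U$ and outside all these spaces. Let $G'$ be the quotient of $G$ by the one-dimensional vector group determined by $v$. It is an extension of $A$ by $\G_a^{l-1}$, with $l-1\ge1$, and it satisfies \eqref{star}. The argument above gives $g$ sections of type $(a,b)$ on $G'$ with $m^2$ nondegenerate common zeros on its maximal compact subgroup $C'$, where now
\[
m=\binom{a+l-1}{l-1}(b-1)^gh^0(A,M)\ge\frac{\Delta}{2^gn!\,a}.
\]
The map $G\to G'$ is affine on the fibres over $A$, so these sections pull back to sections of $L_{a,b}$. It also induces an isomorphism $C\to C'$, so the pullbacks have $m^2$ nondegenerate common zeros on $C$. We conclude by applying Lemma \ref{generic} to $G$.
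\end{proof}

Theorem \ref{lower} is the case $G=\E(A)$ of the second assertion of Theorem \ref{generallower}.

\section{Products of elliptic curves}\label{products}

Let $E$ be an elliptic curve. In suitable coordinates $(z,w)$ on the Lie algebra of $\E(E)$, the embedding \eqref{model} is given by
\begin{align}\label{coordinates}
\big(1:\wp(z):\wp'(z):\zeta(z)+w:\wp'(z)(\zeta(z)+w)+2\wp(z)^2\big),
\end{align}
and $\G_a$ acts by translating $w$; see \cite[\S6]{JS}. These five functions have degree at most one in $w$. They have poles of order at most three along the fibre over the origin, and no other poles. So they are sections of $\pi^*\mathcal O_E(3[0])$ over $\E(E)$, and as such they have no common zero.

\begin{proof}[Proof of Theorem \ref{elliptic}]
(i) Let $M$ be the exterior tensor product of the bundles $\mathcal O_{E_k}(3[0])$. It is very ample, and $h^0(A,M)=3^g$. After multiplying by monomials, we may assume that the forms defining $V$ have multidegree exactly $(\delta,\dots,\delta)$. Such a form is a section of $\pi^*M^\delta$ of degree at most $g\delta$ on the fibres. So $V$ is a linear section for the type $(g\delta,\delta)$, whose degree is
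\[
\Delta=\frac{(2g)!}{g!}(g\delta)^g(3\delta)^g\le(8g^2)^g\delta^{2g}.
\]
Both assertions now follow from Theorem \ref{general}.

(ii) As in the last proof, choose a line $U\subset\G_a^g$ such that $G'=\E(A)/U$ satisfies \eqref{star}. Let $x_k$ and $v_k$ be the functions $X_1/X_0$ and $X_3/X_0$ on the $k$th factor of $\E(A)$. By \eqref{coordinates} these $2g$ functions form a transcendence basis of $\C(\E(A))$. The group $\G_a^g$ fixes the $x_k$ and acts on $(v_1,\dots,v_g)$ by translation. Take $g-1$ independent linear forms in $v_1,\dots,v_g$ that are invariant under $U$. Together with $x_1,\dots,x_g$ they form a transcendence basis of $\C(G')$.

Let $\F$ be the space of polynomials of total degree at most $\delta$ in these $2g-1$ functions. Let $\F_0$ consist of those of degree at most $\delta-1$, and let $\varphi=x_1$. We see that $\F$ is $m$-large with
\[
m=\binom{\delta+2g-2}{2g-1}.
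\]
Apply Proposition \ref{construction} to $G'$, over the open set $\prod_k(E_k\setminus\{0\})$, and pull the resulting functions back to $\E(A)$. After homogenizing, we get $g$ forms of multidegree $(\delta,\dots,\delta)$ with $m^2$ nondegenerate common zeros on $C$.

Finally apply Lemma \ref{generic} to the space of all forms of this multidegree. The closure of the resulting variety $V$ is defined by $g$ such forms together with the equations \eqref{model}. As $\delta\ge3$, the variety $V$ is defined in degree $\delta$, and every covering \eqref{cover} has $N\ge m^2$.
\end{proof}

\end{document}
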